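\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\O{\mathcal O}
\def\s{\mathfrak s}
\def\ve{\varepsilon}

\begin{document}

\title[A continued fraction for cubic indecomposables]
{A continued fraction for the indecomposables\\ of totally real cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a continued fraction algorithm that produces exactly the additively indecomposable elements, in any signature, of any order or ideal in any totally real cubic field. First, we define reduced bases by linear inequalities and connect them by a division with remainder. Second, we show that they triangulate the positive octant, and that the expansion is purely periodic precisely for cubic lattices. Finally, we prove that in every degree at least four, infinitely many rings of integers admit no such triangulation.
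\end{abstract}

\maketitle

\section{Introduction}

Since Hermite asked for periodic expansions of cubic irrationalities, many multidimensional continued fractions have been proposed, beginning with the Jacobi--Perron algorithm. Periodicity, however, is only a part of what the classical continued fraction does for a real quadratic field. By a theorem of Dress and Scharlau \cite{DS}, it also lists the \textit{indecomposables}, i.e., the totally positive integers that are not sums of two such integers. These elements have been central to the study of universal quadratic forms since the work of Siegel \cite{Si}.

Our aim is to find a continued fraction that does the same for all totally real cubic fields. This problem was posed by Kala, Sgallov\'a, and Tinkov\'a \cite{KST}. They compared the Jacobi--Perron algorithm and several of its relatives with the indecomposables in the families of Shanks and Ennola, determined in \cite{KT,KST}. The expansions often appear not to be periodic, and the periodic ones can both miss indecomposables and contain decomposable elements. Their paper ends with the task of finding a periodic expansion that gives only indecomposables, and gives all of them up to units.

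\medskip

Our model is the \textit{minus} continued fraction \cite{Hi,Za}. If $\alpha,\beta$ are consecutive indecomposables of a real quadratic order, then they form a basis, and the next indecomposable is $\lceil\alpha/\beta\rceil\beta-\alpha$. The cones spanned by consecutive pairs tile the positive quadrant.

Let $K$ be a totally real cubic field with embeddings $\sigma_1,\sigma_2,\sigma_3$, and let $\Lambda\subset K$ be a lattice of rank $3$, such as an order or an ideal. Fix a signature $\s=(s_1,s_2,s_3)\in\{\pm1\}^3$, and identify $\xi\in K$ with the vector whose coordinates are $\xi_i=s_i\sigma_i(\xi)$. The set $\Lambda^+$ of elements of signature $\s$ then lies in the positive octant. An element of $\Lambda^+$ is \textit{$\s$-indecomposable} if it is not a sum of two elements of $\Lambda^+$.

We call a $\Z$-basis $(\alpha,\beta,\gamma)$ of $\Lambda$ with $\alpha,\beta,\gamma\in\Lambda^+$ \textit{reduced} if
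\begin{itemize}
\item[(R1)] $\alpha_1>\max(\beta_1,\gamma_1)$, \ $\beta_2>\max(\alpha_2,\gamma_2)$, \ $\gamma_3>\max(\alpha_3,\beta_3)$, and
\item[(R2)] none of $\beta+\gamma-\alpha$, \ $\alpha+\gamma-\beta$, \ $\alpha+\beta-\gamma$ lies in $(0,\alpha_1)\times(0,\beta_2)\times(0,\gamma_3)$.
\end{itemize}
Each member of a reduced basis can be \textit{exchanged} for a new element. The definition is invariant under permuting the members and the coordinates simultaneously, so it suffices to describe the exchange of $\alpha$ when $\beta_1>\gamma_1$. Among the integer solutions of
\begin{equation}\label{eq:bc}
b=\left\lceil\frac{\alpha_1-c\gamma_1}{\beta_1}\right\rceil,\qquad
c=\left\lceil\frac{\alpha_3-b\beta_3}{\gamma_3}\right\rceil,
\end{equation}
take the one with the least $b$, and replace
\begin{equation}\label{eq:step}
(\alpha,\beta,\gamma)\longmapsto(\beta,\ b\beta+c\gamma-\alpha,\ \gamma).
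\end{equation}
The \textit{partial quotients} $(b,c)$ exist, and they are found by testing two explicit candidates (Lemma~\ref{lem:div}). The same division leads from an arbitrary basis to a reduced one (Proposition~\ref{prop:start}).

Let $U$ be the group of totally positive $\ve\in K$ with $\ve\Lambda=\Lambda$, and let $\iota$ be the number of $\s$-indecomposables up to multiplication by $U$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every lattice $\Lambda$ in a totally real cubic field and every signature $\s$, the following hold.
\begin{enumerate}
\item Reduced bases exist, exchanges take reduced bases to reduced bases, and any two reduced bases are joined by a sequence of exchanges.
\item The members of reduced bases are exactly the $\s$-indecomposables.
\item The cones spanned by the reduced bases triangulate the open positive octant. In particular, each element of $\Lambda^+$ has a unique expression $\sum_{\pi\in\tau}n_\pi\pi$ in which $\tau$ is a subset of a reduced basis and the $n_\pi$ are positive integers.
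\item Up to multiplication by $U$, there are exactly $2\iota<\infty$ reduced bases. If $F_1,\dots,F_{2\iota}$ represent them and each exchange of each $F_j$ is written as $\ve F_k$, then these units $\ve$ generate $U$.
\end{enumerate}
\end{theorem}

Thus, starting from one reduced basis, $6\iota$ divisions give all the $\s$-indecomposables and the whole group $U$. The units are not needed in advance, and no element has to be tested for decomposability. Corollary~\ref{cor:matrix} restates this in the matrix form asked for in \cite[Section 11]{KST}. Part (3) extends the unique decomposition in quadratic fields due to Hejda and Kala \cite{HK}.

Parts (1)--(3) remain true for every \textit{irrational} lattice $\Lambda\subset\R^3$, by which we mean that no nonzero vector of $\Lambda$ or of its dual has a zero coordinate. Each exchange is given by an integer matrix. The \textit{expansion} of a reduced basis is the family of matrices met along all sequences of exchanges starting from it, indexed by the sequences of exchanged positions. We obtain an analogue of the theorems of Lagrange and Galois.

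\begin{theorem}\label{thm:lagrange}
For an irrational lattice $\Lambda\subset\R^3$, the following are equivalent.
\begin{enumerate}
\item After multiplying the coordinates by nonzero real numbers, $\Lambda$ is the image of a lattice in a totally real cubic field.
\item The reduced bases of $\Lambda$ have only finitely many different expansions.
\item Two different reduced bases of $\Lambda$ have the same expansion.
\end{enumerate}
In this case, every expansion is shared by infinitely many reduced bases.
\end{theorem}

It is natural to ask about higher degrees. A neighbor algorithm that lists exactly the indecomposables exists in every degree (Proposition~\ref{prop:alld}). But a triangulation by bases of indecomposables, however it is constructed, exists for all fields of degree $d$ only when $d\leq3$.

\begin{theorem}\label{thm:higher}
For every $d\geq4$, there are infinitely many totally real fields $K$ of degree $d$ such that the totally positive cone has no triangulation by cones spanned by $\Z$-bases of $\O_K$ consisting of indecomposables.
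\end{theorem}

\medskip

Let us compare these results with earlier work. The closest general result on cubic indecomposables is due to Kala and Man \cite[Section 2]{KM}, who located and counted them in terms of the faces of the Klein sail; this requires the sail to be known first. For rational cones in dimension three, Seb\H{o} \cite{Se}, Aguzzoli and Mundici \cite{AM}, and Bouvier and Gonzalez-Sprinberg \cite{BG} proved that the Hilbert basis supports a unimodular triangulation, and \cite{BG} gives a counterexample in dimension four. The mere existence of some triangulation as in Theorem~\ref{thm:main}(3) could be deduced by applying their theorem to the faces of the sail. What is new here is a canonical triangulation, recognized by inequalities on a single basis and generated by a division with remainder. Our proof uses neither sails nor these results.

Karpenkov's algorithm \cite{Ka} is periodic for totally real cubic vectors, but it is not known to detect indecomposables. For sails, counterparts of Theorem~\ref{thm:lagrange} are proved in \cite{Ts,GL}. Like these constructions, ours uses all three conjugates, and it does not decide the periodicity of the Jacobi--Perron algorithm itself. The idea of passing between maximal empty boxes goes back to Minkowski \cite{Mi} and Voronoi, who used boxes centered at the origin (see \cite{KU}). We place the origin at a corner, which leads to the primitive sets of Scarf \cite{Sc}.

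Theorem~\ref{thm:main} also has a geometric consequence. A $U$-invariant unimodular triangulation resolves the corresponding cusp of a Hilbert modular threefold \cite{Eh}; explicit cubic resolutions were constructed in \cite{TV,Gr}. Every such triangulation has all the indecomposables among its vertices. Hence the reduced bases give a canonical toroidal resolution with the least possible number of exceptional divisors, as the minus continued fraction does for surfaces \cite{Hi}.

\medskip

The paper is organized as follows. Section~\ref{sec:prel} fixes the notation, and Section~\ref{sec:boxes} treats empty boxes in any dimension. Section~\ref{sec:red} contains the main step: in dimension three, the maximal empty boxes correspond to the reduced bases. We establish the triangulation in Section~\ref{sec:fan} and finish the proofs of Theorems~\ref{thm:main} and~\ref{thm:lagrange} in Section~\ref{sec:per}. Theorem~\ref{thm:higher} is proved in Section~\ref{sec:higher}.

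\section{Preliminaries}\label{sec:prel}

Let $d\geq2$, let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and put $\Omega=\R_{>0}^d$. We write $x\prec y$ if $x_i<y_i$ for all $i$, and $x\leq y$ if $x_i\leq y_i$ for all $i$. The coordinatewise maximum and minimum are $x\vee y$ and $x\wedge y$, and $\|x\|=\sum|x_i|$. For vectors in $\Omega$, we define the open boxes
\[
B(m)=\{x\in\R^d\mid 0\prec x\prec m\},\qquad B(\alpha,\beta,\dots)=B(\alpha\vee\beta\vee\cdots).
\]

For a lattice $\Lambda\subset\R^d$, put $\Lambda^+=\Lambda\cap\Omega$. A vector $\pi\in\Lambda^+$ is \textit{indecomposable} if it is not a sum of two vectors from $\Lambda^+$, or equivalently, if $B(\pi)\cap\Lambda=\emptyset$. Irrational lattices are defined as in dimension three. Two different points of an irrational lattice differ in every coordinate; we will use this without comment. All our notions are invariant under diagonal matrices with positive diagonal entries.

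A lattice in a totally real field $K$ of degree $d$, embedded by $\xi\mapsto(s_i\sigma_i(\xi))_i$, is irrational, because its dual is the image of the trace dual, which again lies in $K$. Its indecomposables are the $\s$-indecomposables. The group $U$ acts by positive diagonal matrices and has finite index in $\O_K^\times$. By Dirichlet's theorem, it acts on $\Omega/\R_{>0}\cong\R^{d-1}$, in logarithmic coordinates, as a full lattice of translations.

For a finite set $\tau\subset\Lambda^+$, let $C(\tau)=\sum_{\pi\in\tau}\R_{\geq0}\pi$ and $C^\circ(\tau)=\sum_{\pi\in\tau}\R_{>0}\pi$. We say that a family of bases contained in $\Lambda^+$ \textit{triangulates} $\Omega$ if the cones $C^\circ(\tau)$ form a partition of $\Omega$ as $\tau$ runs over the distinct nonempty subsets of these bases.

In Sections~\ref{sec:boxes}--\ref{sec:per}, the lattice $\Lambda$ is always irrational.

\section{Empty boxes}\label{sec:boxes}

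Call $m\in\Omega$ \textit{empty} if $B(m)\cap\Lambda=\emptyset$. A $d$-tuple $F=(\alpha^1,\dots,\alpha^d)$ of vectors from $\Lambda^+$ is \textit{extremal} if $\alpha^i_i>\alpha^j_i$ whenever $i\neq j$, and its \textit{corner} $(\alpha^1_1,\dots,\alpha^d_d)$ is empty. The order of the members is determined by the first condition, so we may also regard $F$ as a set. Two extremal tuples are \textit{neighbors} if they have exactly $d-1$ common members.

Extremal tuples are the primitive sets of $\Lambda^+$ in the sense of \cite{Sc}. The results of this section adapt standard properties of the Scarf complex (compare \cite{BPS}), and we prove them in the form that we need.

\begin{lemma}\label{lem:finite}
Let $t>0$. For each $i$, there is $\xi\in\Lambda^+$ with $\xi_j<t$ for all $j\neq i$. Consequently, the empty vectors $m\geq(t,\dots,t)$ form a bounded set, and only finitely many extremal tuples have such a corner.
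\end{lemma}

\begin{proof}
No nonzero dual vector is orthogonal to $e_i$. By Kronecker's theorem, the half-line $(\frac t2,\dots,\frac t2)+\R_{>0}e_i$ is therefore dense in $\R^d/\Lambda$, and any lattice point close enough to it can serve as $\xi$. An empty $m\geq(t,\dots,t)$ must satisfy $m_i\leq\xi_i$.
\end{proof}

\begin{lemma}\label{lem:members}
Taking corners is a bijection from the extremal tuples to the maximal empty vectors, and every empty vector lies below a maximal one. The members of extremal tuples are exactly the indecomposables.
\end{lemma}

\begin{proof}
Since $\Lambda$ is discrete, the $i$th coordinate of an empty $m$ cannot be increased if and only if some $\alpha^i\in\Lambda^+$ satisfies $\alpha^i_i=m_i$ and $\alpha^i_j<m_j$ for $j\neq i$. Such an $\alpha^i$ is unique, which gives the bijection. Given an empty vector, we increase its coordinates one after another as far as possible. By Lemma~\ref{lem:finite}, this produces a maximal one.

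If $\pi$ belongs to an extremal tuple with corner $m$, then $B(\pi)\subseteq B(m)$, so $\pi$ is indecomposable. Conversely, an indecomposable $\pi$ is empty, and it stays empty when we slightly increase all its coordinates except the first. Any maximal empty $m$ above this new vector has $m_1=\pi_1$, so its tuple contains $\pi$.
\end{proof}

\begin{lemma}\label{lem:pivot}
Any $d-1$ members of an extremal tuple lie in exactly one other extremal tuple.
\end{lemma}

\begin{proof}
Let $X$ be obtained by removing $\alpha^i$, and let $w$ be the coordinatewise maximum of $X$. One member $\alpha^j\in X$ attains $w$ in the two coordinates $i$ and $j$, and every other $\alpha^k\in X$ attains it only in the coordinate $k$.

Suppose that $X\cup\{\delta\}$ is extremal. Each member is the largest in exactly one coordinate, so $\delta$ exceeds $w$ in a single coordinate $k$, and $k\in\{i,j\}$. As the corner is empty, $\delta$ has the least $k$th coordinate among all $\xi\in\Lambda^+$ with $\xi_l<w_l$ for $l\neq k$.

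Conversely, for each $k\in\{i,j\}$ such a point $\delta$ exists by Lemma~\ref{lem:finite}. It does not lie in $X$, and $\delta_k>w_k$ because $w$ is empty. So $X\cup\{\delta\}$ is extremal, and we obtain exactly two tuples.
\end{proof}

\begin{proposition}\label{prop:alld}
Any two extremal tuples are joined by a chain of neighbors. Thus, by passing to neighbors, one meets all the indecomposables and no other vectors. If $\Lambda$ comes from a totally real field, then there are finitely many extremal tuples modulo $U$.
\end{proposition}

\begin{proof}
Let $F=(\alpha^k)_k$ and $F'=(\beta^k)_k$ have corners $m\neq m'$, and put $w=m\wedge m'$. We use induction on the number of maximal empty vectors above $w$, which is finite by Lemma~\ref{lem:finite}. The sets $I=\{i\mid m_i<m_i'\}$ and $J=\{j\mid m_j>m_j'\}$ are both nonempty.

Assume first that $w+t(e_i+e_j)$ is empty for some $i\in I$, $j\in J$, and $t>0$. Take a maximal empty $m''$ above it. Then $m\wedge m''\geq w$, and $m'$ is not above $m\wedge m''$ because of the $j$th coordinate. By induction, the tuples of $m$ and $m''$ are joined by a chain. In the same way, so are those of $m'$ and $m''$.

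Otherwise, for each $i\in I$ and $j\in J$, discreteness gives $\xi\in\Lambda^+$ with $\xi_i\leq w_i$, $\xi_j\leq w_j$, and $\xi_k<w_k$ for $k\neq i,j$. Since $\xi\notin B(m)$, we have $\xi_i=m_i$. Since $\xi\notin B(m')$, we have $\xi_j=m'_j$. Hence $\alpha^i=\beta^j$ for all $i\in I$ and $j\in J$, which forces $|I|=|J|=1$. For $k\notin I\cup J$, the equality $m_k=m_k'$ gives $\alpha^k=\beta^k$. So $F$ and $F'$ are neighbors.

The second statement follows from Lemma~\ref{lem:members}. For the last one, Dirichlet's theorem lets us multiply any tuple by an element of $U$ so that the ratios of the coordinates of its first member are bounded in terms of $\Lambda$ alone. By discreteness, these coordinates are then bounded away from $0$, and Lemma~\ref{lem:finite} applies.
\end{proof}

\section{Reduced bases}\label{sec:red}

From now until Section~\ref{sec:higher}, let $d=3$. Nothing so far says that an extremal triple is a basis, or even that it is linearly independent. We will prove that the extremal triples are precisely the reduced bases.

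\subsection{Reduced bases are extremal}
Condition (R2) excludes only three lattice points from the box. It turns out that this excludes all of them.

\begin{lemma}\label{lem:redext}
Every reduced basis is extremal.
\end{lemma}

\begin{proof}
Rescale the coordinates so that $\alpha_1=\beta_2=\gamma_3=1$. The other six coordinates of $\alpha,\beta,\gamma$ then lie in $(0,1)$, and $\beta+\gamma-\alpha$ belongs to $(0,1)^3$ if and only if
\begin{equation}\label{eq:bad}
\beta_1+\gamma_1>1,\qquad\alpha_2>\gamma_2,\qquad\alpha_3>\beta_3.
\end{equation}
Suppose that $\xi\in\Lambda\cap(0,1)^3$. With respect to our basis, $\xi$ has a positive coefficient, because $\xi\succ0$. It also has a negative one, because otherwise one of its coordinates would be at least $1$. By symmetry, there are two cases.

\textit{Case 1:} $\xi=l\alpha-m\beta-n\gamma$ with $l\geq1$ and $m,n\geq0$. From $\xi_1<1$ and $\xi_2,\xi_3>0$, we get
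\[
m\beta_1+n\gamma_1>l-1,\qquad l\alpha_2>m+n\gamma_2,\qquad l\alpha_3>m\beta_3+n.
\]
The first inequality gives $l\leq m+n$, and the other two give $m,n\leq l-1$. Therefore
\[
(l-1)(\beta_1+\gamma_1)>l-1,\qquad l\alpha_2>(m+n)\gamma_2\geq l\gamma_2,\qquad l\alpha_3>(m+n)\beta_3\geq l\beta_3.
\]

\textit{Case 2:} $\xi=m\beta+n\gamma-l\alpha$ with $l,m,n\geq1$. From $\xi_1>0$ and $\xi_2,\xi_3<1$, we get
\[
m\beta_1+n\gamma_1>l,\qquad l\alpha_2>m-1+n\gamma_2,\qquad l\alpha_3>m\beta_3+n-1.
\]
The first inequality gives $l\leq m+n-1$, and the other two give $m,n\leq l$. Therefore
\[
l(\beta_1+\gamma_1)>l,\qquad l\alpha_2>(m+n-1)\gamma_2\geq l\gamma_2,\qquad l\alpha_3>(m+n-1)\beta_3\geq l\beta_3.
\]

In both cases \eqref{eq:bad} holds, contrary to (R2).
\end{proof}

\subsection{Division with remainder}
In this subsection, $\alpha,\beta,\gamma$ is any basis of $\Lambda$ such that
\begin{equation}\label{eq:pair}
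\beta,\gamma\in\Lambda^+,\qquad\beta_1>\gamma_1,\qquad\beta_2>\gamma_2,\qquad\beta_3<\gamma_3.
\end{equation}
For $\delta=b\beta+c\gamma-\alpha$, the system \eqref{eq:bc} says that
\begin{equation}\label{eq:rect}
0<\delta_1<\beta_1,\qquad0<\delta_3<\gamma_3.
\end{equation}
Let us put
\[
\ell(x)=\frac{(\gamma_3-\beta_3)x_1+(\beta_1-\gamma_1)x_3}{\beta_1\gamma_3-\gamma_1\beta_3},\qquad
M_k=\max\left\{\frac{\alpha_1-k\gamma_1}{\beta_1-\gamma_1},\ \frac{(k-1)\gamma_3-\alpha_3}{\gamma_3-\beta_3}\right\}.
\]
The two coefficients of the linear form $\ell$ are positive, and $\ell(\beta)=\ell(\gamma)=1$.

\begin{lemma}\label{lem:div}
The system \eqref{eq:bc} has a unique solution with the least $b$. For this solution, the sum $k=b+c$ equals $\lfloor\ell(\alpha)\rfloor+1$ or $\lfloor\ell(\alpha)\rfloor+2$, and $b=\lfloor M_k\rfloor+1$.
\end{lemma}

\begin{proof}
Put $\eta=\beta-\gamma$, so that $\eta_1>0>\eta_3$ and $\delta=k\gamma+b\eta-\alpha$. Let $D$ be the nonempty set of all such $\delta$ with $k,b\in\Z$ and $\delta_1,\delta_3>0$. On $D$ we have $k-\ell(\alpha)=\ell(\delta)>0$, so $k$ attains a minimum. The elements of $D$ with this minimal $k$ form a finite arithmetic progression with difference $\eta$.

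If a term has $\delta_3>\gamma_3$, then $\delta+\eta$ is again a term. So the last term has $\delta_3<\gamma_3$. Let $\delta$ be the first term with this property, and suppose that $\delta_1>\beta_1$. The minimality of $k$ gives $\delta-\beta\notin D$, and hence $\delta_3<\beta_3$. But then $\delta-\eta$ is an earlier term whose third coordinate is less than $\gamma_3$, a contradiction. Thus $\delta$ satisfies \eqref{eq:rect}.

Every solution of \eqref{eq:rect} has $0<\ell(\delta)<\ell(\beta+\gamma)=2$, which leaves only the two stated values of $k$. For fixed $k$, the inequalities $\delta_1>0$ and $\delta_3<\gamma_3$ together say that $b>M_k$, and the remaining two are upper bounds on $b$. So the least $b$ exists and has the stated form. It determines $c$ by \eqref{eq:bc}.
\end{proof}

We call the corresponding vector $\delta$ the \textit{remainder}.

\begin{lemma}\label{lem:new}
Assume that the remainder satisfies $\delta_2>0$, and that neither $\delta$ nor $\beta+\gamma-\delta$ lies in $B(\beta,\gamma)$. Then $(\beta,\delta,\gamma)$ is a reduced basis.
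\end{lemma}

\begin{proof}
The triple is a basis contained in $\Lambda^+$. We have $B(\beta,\gamma)=(0,\beta_1)\times(0,\beta_2)\times(0,\gamma_3)$, so \eqref{eq:rect} and $\delta\notin B(\beta,\gamma)$ give $\delta_2>\beta_2$. This proves (R1).

For (R2), consider the box $(0,\beta_1)\times(0,\delta_2)\times(0,\gamma_3)$. If it contained $\delta+\gamma-\beta$, then $(b-1,c+1)$ would solve \eqref{eq:bc}, contrary to the choice of $b$. The second coordinate of $\beta+\delta-\gamma$ exceeds $\delta_2$. Finally, the second coordinate of $\beta+\gamma-\delta$ is less than $\beta_2$, so this vector could lie in our box only by lying in $B(\beta,\gamma)$.
\end{proof}

\begin{proposition}\label{prop:step}
An exchange takes a reduced basis to a reduced basis with the same determinant.
\end{proposition}

\begin{proof}
Let $(\alpha,\beta,\gamma)$ be reduced with $\beta_1>\gamma_1$, so that \eqref{eq:pair} holds. By Lemma~\ref{lem:redext}, the box $B(\beta,\gamma)$ contains no lattice point. To apply Lemma~\ref{lem:new}, we need only check that $\delta_2>0$.

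We have $k>\ell(\alpha)>0$. If $k=1$, then $M_k>0$ because $\alpha_1>\gamma_1$. If $k\geq2$, then $M_k>0$ because $\gamma_3>\alpha_3$. Hence $k,b\geq1$, and
\[
\delta_2=k\gamma_2+b(\beta_2-\gamma_2)-\alpha_2\geq\beta_2-\alpha_2>0.
\]
Moreover, $\det(\beta,\delta,\gamma)=\det(\beta,-\alpha,\gamma)=\det(\alpha,\beta,\gamma)$. Permuting the members and the coordinates simultaneously does not change the determinant.
\end{proof}

\subsection{Reaching a reduced basis}

\begin{proposition}\label{prop:start}
There is a reduced basis with positive determinant.
\end{proposition}

\begin{proof}
Start with vectors $\beta,\gamma\in\Lambda^+$ that are part of a basis. For instance, complete a primitive $\beta\in\Lambda^+$ to a basis and add a large multiple of $\beta$ to another member. We describe a step that either finds the required basis or decreases $\beta\vee\gamma$.

If $\gamma\prec\beta$, replace $\beta$ by $\beta-\gamma$, and proceed symmetrically if $\beta\prec\gamma$. Otherwise we can arrange \eqref{eq:pair} by interchanging $\beta$ and $\gamma$ and permuting the coordinates. The cross product $\omega=\beta\times\gamma$ then satisfies
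\[
\omega_1=\beta_2\gamma_3-\beta_3\gamma_2>0,\qquad\omega_2=\beta_3\gamma_1-\beta_1\gamma_3<0.
\]
By interchanging the first two coordinates if necessary, we can also assume $\omega_3=\beta_1\gamma_2-\beta_2\gamma_1\geq0$. Complete $\beta,\gamma$ to a basis by a vector $\alpha$ with $\omega\cdot\alpha>0$, and let $\delta$ be the remainder. Then $\omega\cdot\delta<0$ and $\delta_1,\delta_3>0$, which force $\delta_2>0$.

If one of $\delta$ and $\beta+\gamma-\delta$ lies in $B(\beta,\gamma)$, replace $\beta$ by that vector; the new pair is again part of a basis. If not, then $(\beta,\delta,\gamma)$ is reduced by Lemma~\ref{lem:new}, and its determinant is $\omega\cdot\alpha>0$.

Each replacement decreases some coordinate of $\beta\vee\gamma$ and increases none. Since $\Lambda$ is discrete, the process stops.
\end{proof}

\begin{theorem}\label{thm:bases}
The extremal triples are exactly the reduced bases. They all have positive determinant, and the neighbors of a reduced basis are its three exchanges.
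\end{theorem}

\begin{proof}
A reduced basis is extremal by Lemma~\ref{lem:redext}, and it has exactly three neighbors by Lemma~\ref{lem:pivot}. By Proposition~\ref{prop:step}, these must be its three exchanges. Thus the reduced bases with positive determinant form a set of extremal triples that is closed under passing to neighbors. This set is nonempty by Proposition~\ref{prop:start}, so it contains every extremal triple by Proposition~\ref{prop:alld}.
\end{proof}

\section{The triangulation}\label{sec:fan}

\begin{theorem}\label{thm:fan}
The reduced bases triangulate $\Omega$.
\end{theorem}

\begin{proof}
By a \textit{chamber} we mean a cone $C(F)$ with $F$ reduced, and by a \textit{wall} a two-dimensional face of a chamber. A point of $\Omega$ is \textit{generic} if it lies on no wall.

\smallskip
\textit{Step 1: Only finitely many chambers meet a compact set $Z\subset\Omega$.}
There is $t>0$ such that $z_i\geq t\|z\|$ for all $z\in Z$ and all $i$. The norm is linear on $\Omega$. So if $C(F)$ meets $Z$, then for each $i$ some $\pi\in F$ has $\pi_i\geq t\|\pi\|$. Hence the coordinates of the corner of $F$ are bounded away from $0$, and Lemma~\ref{lem:finite} applies.

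\smallskip
\textit{Step 2: All generic points lie in the same number $\nu\geq1$ of chambers.}
Each wall is a face of exactly two chambers. They lie on opposite sides of it, because $\alpha+\delta=b\beta+c\gamma$ in \eqref{eq:step}. Join two generic points by a polygonal path in $\Omega$ that crosses the walls transversally and avoids the edges of chambers and the intersections of non-coplanar walls. At each crossing, the chambers that we leave are paired with those that we enter, so the count does not change.

\smallskip
\textit{Step 3: We have $\nu=1$.}
Fix an indecomposable $\pi$ and rescale so that $\pi=(1,1,1)$. If $\pi\in C(F)$, then $\pi$ is a nonnegative integer combination of the basis $F$, and so $\pi\in F$. By Step 1, for small $t>0$ every chamber containing $x=(1-t,1,1)$ also contains $\pi$.

Suppose that $x\in C(F)$ with $F=(\alpha,\beta,\gamma)$. If $\pi$ were $\beta$ or $\gamma$, then
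\[
\det(x,\beta,\gamma)=-t(\beta_2\gamma_3-\beta_3\gamma_2)<0,
\]
which is impossible because $\det F>0$. So $\pi=\alpha$, and $x=r\pi+u\beta+v\gamma$ with $u,v\geq0$ not both zero. The equality $x_2=x_3$ gives $u(\beta_2-\beta_3)=v(\gamma_3-\gamma_2)$. By (R1), the two differences have a positive sum, so neither of them can be negative:
\begin{equation}\label{eq:slope}
\beta_2\geq\beta_3,\qquad\gamma_3\geq\gamma_2.
\end{equation}

Let $F'=(\pi,\beta',\gamma')$ be another reduced basis with $x\in C(F')$. The corners of $F$ and $F'$ are different maximal empty vectors, so we may assume that $\beta_2'<\beta_2$ and $\gamma_3<\gamma_3'$. As both corners are empty, we get $\beta_3'\geq\gamma_3$ and $\gamma_2\geq\beta_2'$. Together with \eqref{eq:slope} for $F$ and $F'$, this yields
\[
\beta_2'\geq\beta_3'\geq\gamma_3\geq\gamma_2\geq\beta_2'.
\]
Hence $\beta'=\gamma$, and $F$ and $F'$ are neighbors. Any two chambers containing $x$ therefore have disjoint interiors, so a generic point close to $x$ lies in only one chamber.

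\smallskip
\textit{Step 4: The cones $C^\circ(\tau)$ form a partition.}
The chambers are closed and locally finite in $\Omega$, and they contain all generic points. So they cover $\Omega$.

Let $y\in C^\circ(\tau)$, where $\tau$ is a subset of a reduced basis, and consider only the chambers $C(F)$ with $F\supseteq\tau$. Any of their walls that meets a sufficiently small ball around $y$ contains $\tau$, and so does the basis on its other side. The argument of Step 2 shows that these chambers cover all generic points of the ball. If also $y\in C^\circ(\tau')$, then a generic point near $y$ lies in chambers $C(F)$ and $C(F')$ with $F\supseteq\tau$ and $F'\supseteq\tau'$. Step 3 gives $F=F'$, and linear independence gives $\tau=\tau'$.
\end{proof}

\section{Periodicity}\label{sec:per}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Parts (1) and (2) follow from Theorem~\ref{thm:bases}, Proposition~\ref{prop:alld}, and Lemma~\ref{lem:members}. Part (3) is Theorem~\ref{thm:fan}; the coefficients $n_\pi$ are integers because $\tau$ is part of a basis.

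The group $U$ preserves the triangulation and acts on $\Omega/\R_{>0}$ as a lattice of translations. The quotient is a torus with a finite cell decomposition, having $\iota$ vertices and, say, $E$ edges and $T$ triangles. From $3T=2E$ and $\iota-E+T=0$, we get $T=2\iota$.

Let $U'$ be the group generated by the units in (4). The set of all $\ve F_j$ with $\ve\in U'$ is closed under exchanges, so it contains every reduced basis. Since $U$ acts freely on the reduced bases, $U'=U$.
\end{proof}

We can now answer the question from \cite[Section 11]{KST}, with one expansion for each signature. As for the minus continued fraction, the matrices involved have entries of both signs.

\begin{corollary}\label{cor:matrix}
Let $F$ be a reduced basis and let $\ve\in U$. The matrix of multiplication by $\ve$ in the basis $F$ is a product of exchange matrices such that the intermediate bases contain only $\s$-indecomposables, and contain all of them up to multiplication by $U$.
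\end{corollary}

\begin{proof}
Take a sequence of exchanges from $F$ to $\ve F$ that passes through $F_1,\dots,F_{2\iota}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:lagrange}$]
Positive diagonal matrices do not change expansions. Thus, in case (1), the bases $F$ and $\ve F$ have the same expansion for all $\ve\in U$. This gives (2) and the last assertion. Finitely many chambers cannot cover $\Omega$, so (2) implies (3).

Assume that $F\neq F'$ have the same expansion, and let $g$ be the automorphism of $\Lambda$ that takes the ordered basis $F$ to $F'$. It takes the basis reached from $F$ by any sequence of exchanges to the basis reached from $F'$ by the same sequence. So $g$ permutes the reduced bases, and $g\Omega=\Omega$ by Theorem~\ref{thm:fan}. Hence $g$ is the product of a permutation matrix and a positive diagonal matrix. As both $F$ and $gF$ satisfy (R1), the permutation is trivial.

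Thus $g$ is diagonal, and it is not scalar because $g\neq1$ and $\det g=1$. Every eigenvector of $g$ therefore has a zero coordinate. A rational eigenvalue would have an eigenvector in $\Lambda$, which is impossible. So the characteristic polynomial of $g$ is irreducible, and $K=\Q[g]$ is a totally real cubic field whose embeddings are given by the diagonal entries. For any nonzero $\xi\in\Lambda$, we have $\Q\Lambda=K\xi$. Dividing the $i$th coordinate by $\xi_i$ gives (1).
\end{proof}

\begin{example}
Let $\Lambda=\Z[\rho]$ with $\rho^3+2\rho^2-3\rho-1=0$, the first order in Ennola's family, and let $\s=(1,1,1)$. Put $\ve=\rho^2-\rho$ and $\kappa(s)=1+s\rho+\rho^2$. With the conjugates of $\rho$ ordered as $1.199$, $-0.286$, $-2.912$, we have approximately
\[
\begin{array}{c|ccccc}
&\rho^2&\ve&\kappa(1)&\kappa(2)&\kappa(3)\\ \hline
\sigma_1&1.437&0.238&3.636&4.834&6.033\\
\sigma_2&0.082&0.369&0.796&0.509&0.223\\
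\sigma_3&8.481&11.393&6.569&3.657&0.744
\end{array}
\]
The basis $(\kappa(1),1,\rho^2)$ is reduced. Exchanging $\kappa(1)$ gives $2\rho^2+1-\kappa(1)=\ve$, with $(b,c)=(2,1)$. Exchanging either $1$ or $\rho^2$ gives $2\kappa(1)-\rho^2-1=\kappa(2)$, with $(b,c)=(2,-1)$. Continuing, we find the six reduced bases
\begin{gather*}
(\kappa(1),1,\rho^2),\qquad(\rho^2,1,\ve),\qquad(\kappa(2),1,\kappa(1)),\\
(\kappa(2),\kappa(1),\rho^2),\qquad(\kappa(3),1,\kappa(2)),\qquad(\kappa(3),\kappa(2),\rho^2).
\end{gather*}
Each pair of members occurs in two of these bases, with four exceptions. The exceptions are matched by the totally positive units $\ve$ and $\kappa(3)=\rho^2/\ve$:
\[
\kappa(3)\cdot\{1,\ve\}=\{\kappa(3),\rho^2\},\qquad\ve\cdot\{1,\kappa(3)\}=\{\ve,\rho^2\}.
\]
So the period is complete, and the totally positive indecomposables are $1$, $\kappa(1)$, $\kappa(2)$ up to totally positive units. This agrees with \cite[Proposition 8.1]{KT}.
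\end{example}

\section{Fields of higher degree}\label{sec:higher}

Let $d\geq4$. We call a lattice in $\R^d$ \textit{obstructed} if no family of its bases consisting of indecomposables triangulates $\Omega$. We first find an open set of obstructed lattices, and then show that it contains rings of integers.

\subsection{An open set of obstructed lattices}
We start from a rational cone of the same kind as the counterexample in \cite{BG}. The obstruction that we exhibit involves only bounded vectors, and so it survives a perturbation.

\begin{proposition}\label{prop:obstr}
There is a nonempty open set $\mathcal U$ of obstructed lattices in $\R^d$ that is invariant under positive diagonal matrices.
\end{proposition}

\begin{proof}
Regard $\R^4$ as the span of $e_1,\dots,e_4$ in $\R^d$, and put
\[
p_1=\tfrac15(1,4,2,3),\quad p_2=\tfrac15(2,3,4,1),\quad p_3=\tfrac15(3,2,1,4),\quad p_4=\tfrac15(4,1,3,2).
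\]
Then $p_k\equiv kp_1\pmod{\Z^d}$. Let $\Lambda_0=\Z^d+\Z p_1$. The semigroup $S=\Lambda_0\cap\R_{\geq0}^d$ is generated by the $e_i$ and the $p_k$.

Let $w=(2,2,2,2)$, and let $g$ be a matrix that is close to the identity and has all entries positive. Then $g(S\setminus\{0\})\subset\Omega$. Conversely, every $\zeta\in\Lambda_0$ with $0\leq g\zeta\leq gw$ lies in $S$. Indeed, such $\zeta$ belong to a fixed finite set, and a negative coordinate of any of them stays negative when $g$ is close enough to the identity. Hence every indecomposable $\pi\leq gw$ of $g\Lambda_0$ is one of the $ge_i$ or $gp_k$.

Suppose that $g\Lambda_0$ has a triangulation by bases of indecomposables, and let $\xi=(2,2,1,1)$. Then $g\xi$ is a positive integer combination of some members of one of these bases. The only ways to write $\xi$ as a sum of vectors $e_i$ and $p_k$ are
\[
2e_1+2e_2+e_3+e_4,\qquad e_1+e_2+p_1+p_4,\qquad e_1+e_2+p_2+p_3.
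\]
The vectors used here generate sublattices of $\Lambda_0\cap\R^4$ of index $5$, $1$, and $3$, respectively. So only the second set is part of a basis, and $\{gp_1,gp_4\}$ is contained in a basis of the triangulation.

Similarly, the only decompositions of $(1,1,2,2)$ are
\[
e_1+e_2+2e_3+2e_4,\qquad e_3+e_4+p_1+p_4,\qquad e_3+e_4+p_2+p_3,
\]
with indices $5$, $3$, and $1$. So $\{gp_2,gp_3\}$ is also contained in a basis of the triangulation. But $p_1+p_4=p_2+p_3$, so the open cones on these two pairs intersect, a contradiction.

We take for $\mathcal U$ the set of all images of these lattices $g\Lambda_0$ under positive diagonal matrices.
\end{proof}

\subsection{Approximation by rings of integers}
We will use the following consequence of a theorem of Shah \cite[Theorem 1.2]{Sh}. For $v\in\R^{d-1}$, let $u(v)$ be the matrix with first row $(1,v)$ whose other rows are those of the identity. Let $I$ be a compact interval, let $\varphi\colon I\to\R^{d-1}$ be an analytic curve not contained in a proper affine subspace, and let $L$ be a lattice of covolume one. Then, as $T\to\infty$, the curves
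\[
s\longmapsto\operatorname{diag}\bigl(e^{(d-1)T},e^{-T},\dots,e^{-T}\bigr)\,u(\varphi(s))\,L
\]
become equidistributed in the space of lattices of covolume one. In particular, they meet every nonempty open set.

To control discriminants, we use Kedlaya's idea \cite{Ke} of working with polynomials whose critical points are rational.

\begin{proposition}\label{prop:dense}
Let $\mathcal U$ be a nonempty open set of lattices in $\R^d$ that is invariant under positive diagonal matrices. For infinitely many totally real fields $K$ of degree $d$, the image of $\O_K$ under the suitably ordered real embeddings lies in $\mathcal U$.
\end{proposition}

\begin{proof}
\textit{Step 1: Limit lattices.}
For a polynomial $h$ of degree less than $d$, let $h(\infty)$ denote its coefficient of $x^{d-1}$. For distinct real $t_1,\dots,t_{d-1}$, consider the lattice
\[
L(t_1,\dots,t_{d-1})=\{(h(t_1),\dots,h(t_{d-1}),h(\infty))\mid h\in\Z[x],\ \deg h<d\}.
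\]
Fix one such tuple, and let $h_1,\dots,h_d\in\R[x]$ be the basis dual to these $d$ evaluations. For $s$ near $t_1$ we have $h_1(s)>0$, and Lagrange interpolation gives
\[
L(s,t_2,\dots,t_{d-1})=\operatorname{diag}(h_1(s),1,\dots,1)\,u(\varphi(s))\,L(t_1,\dots,t_{d-1}),\qquad\varphi=\Bigl(\frac{h_2}{h_1},\dots,\frac{h_d}{h_1}\Bigr).
\]
The $h_j$ are linearly independent, so $\varphi$ lies in no proper affine subspace. After normalizing the covolume, Shah's theorem shows that one of these lattices belongs to $\mathcal U$.

We may therefore assume that $L(t_1,\dots,t_{d-1})\in\mathcal U$. After a small perturbation, the $t_j$ are nonzero and $P_0(y)=y\prod_j(y-1/t_j)$ has $d-1$ distinct critical values. Indeed, the last condition is the nonvanishing of a polynomial in the $1/t_j$, and the example $y^d-dy$ shows that this polynomial is not identically zero.

\smallskip
\textit{Step 2: A pencil of polynomials.}
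Choose distinct large primes $q_1,\dots,q_{d-1}>d$ and integers $r_i$, divisible by $d!$ but not by $q_i$, such that the $r_i/q_i$ are close to the critical points of $P_0$. Then
\[
P(y)=d\int_0^y\prod_{i=1}^{d-1}(q_iz-r_i)\,\mathrm dz
\]
has integer coefficients and leading coefficient $q=q_1\cdots q_{d-1}$, and $P/q$ is close to $P_0$. So the critical values $v_i=P(r_i/q_i)$ are distinct nonzero rational numbers, and $P$ has simple real roots $0,1/t_1',\dots,1/t_{d-1}'$ with $L(t_1',\dots,t_{d-1}')\in\mathcal U$.

The polynomial $G(x)=x^dP(1/x)$ has degree $d-1$, roots $t_j'$, and constant term $q$. For a nonzero integer $N$, put
\[
f_N(x)=x^d+NG(x)=x^d\bigl(1+NP(1/x)\bigr).
\]
Its discriminant equals that of $1+NP$, namely
\begin{equation}\label{eq:disc}
\pm d^d(Nq)^{d-1}\prod_{i=1}^{d-1}(1+Nv_i).
\end{equation}

\smallskip
\textit{Step 3: Maximality.}
The ring $\Z[x]/(f_N)$ is maximal at a prime $p$ if $f_N$ is Eisenstein at $p$, or if $p^2$ does not divide \eqref{eq:disc}. Let $\Sigma$ be the finite set of primes that divide $d!\,q$, or a numerator or denominator of some $v_i$ or of some $v_i-v_j$ with $i\neq j$. We impose the following conditions on $N$.
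\begin{itemize}
\item For $p\in\Sigma$ with $p\nmid q$, we require $N\equiv p\pmod{p^2}$. Then $f_N$ is Eisenstein at $p$. This includes $p=2$, so $f_N$ is irreducible.
\item For $p=q_i$, the reduction $\overline P$ modulo $p$ has degree $d-1$ and at most $d-2$ critical values. As $p>d$, we can fix a nonzero class of $N$ modulo $p$ for which $1+N\overline P$ is separable. Modulo $p$, the roots of $f_N$ are then $0$ and the inverses of the $d-1$ roots of $1+N\overline P$. They are distinct, so $p$ does not divide the discriminant.
\item For $p\notin\Sigma$, we require that none of the $p$-integral numbers $N,1+Nv_1,\dots,1+Nv_{d-1}$ be divisible by $p^2$. If $p\mid N$, then $f_N$ is Eisenstein at $p$. Otherwise $p$ divides at most one of the $1+Nv_i$, so $p^2$ does not divide \eqref{eq:disc}.
\end{itemize}
The first two conditions define an arithmetic progression. The third excludes at most $d$ classes modulo $p^2$ for each $p\notin\Sigma$, and $\prod_{p\notin\Sigma}(1-d/p^2)>0$. For $|N|\leq X$, apart from the finitely many $N$ at which \eqref{eq:disc} vanishes, only primes $p=O(\sqrt X)$ can violate it. Hence the primes $p>z$ exclude $O(X/z+\sqrt X)$ values. Taking $z$ large, we see that infinitely many $N$ of each sign satisfy all the conditions. For these $N$, the ring $\Z[x]/(f_N)$ is the ring of integers of a field $K_N$ of degree $d$ with discriminant \eqref{eq:disc}.

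\smallskip
\textit{Step 4: Passing to the limit.}
Let $|N|\to\infty$ through these values, with $NP'(0)<0$. Then $d-1$ roots of $f_N$ tend to the distinct real numbers $t_1',\dots,t_{d-1}'$, and so they are eventually real. The sum of all the roots is $-NP'(0)$, so the last root $\theta$ tends to $+\infty$. After we divide the last coordinate by $\theta^{d-1}$, the image of $\O_{K_N}$ in $\R^d$ converges to $L(t_1',\dots,t_{d-1}')$. It therefore lies in $\mathcal U$ for large $|N|$. The discriminants are unbounded, so we obtain infinitely many fields.
\end{proof}

Theorem~\ref{thm:higher} follows from Propositions~\ref{prop:obstr} and~\ref{prop:dense}.

\end{document}
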